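\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
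\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Bez}{Bez}
\DeclareMathOperator{\mult}{mult}

\title{Exact realisations of finite hypergeometric sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to arbitrary hypergeometric parameters a family of projective varieties with finite quotient singularities whose number of $\F_q$-points is a polynomial in $q$ plus, up to a sign and a power of $q$, the trace to $\Q$ of a single finite hypergeometric sum. A second family consists of rational homology manifolds whose primitive cohomology carries this trace and nothing else. This removes from Abdelraouf's realisation theorem the condition on the parameters, the congruence on $q$, the extra hypergeometric terms and the Gauss sum factors. We then show that singularities cannot be avoided: for almost all parameters defined over $\Q$, no smooth projective family has such a point count.
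\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $q$ is a power of a prime $p$, and $\zeta_r=e^{2\pi i/r}$. \emph{Hypergeometric parameters} $(\al\,;\be)$ of rank $n\ge1$ are two disjoint multisets of $n$ elements of $\Q/\Z$. We write $N$ for their least common denominator and $z$ for the number of their entries that are zero. Let
\[
H=\{h\in(\Z/N\Z)^\times \mid h\al=\al,\ h\be=\be\}.
\]
The fixed field $K=\Q(\zeta_N)^H$ is the \emph{field of definition} of $(\al\,;\be)$.

The finite hypergeometric sum $F_q(\al\,;\be\mid t)$, for $t\in\F_q^\times$, is classically defined when $q\equiv1\pmod N$. Beukers \cite{Beu} showed how to define it whenever the class of $q$ lies in $H$ (Definition \ref{def:sum}). It takes values in $K$. For $q$ coprime to $N$, we set
\[
\cT_q(t)=\begin{cases}\Tr_{K/\Q}F_q(\al\,;\be\mid t)&\text{if } q \bmod N\in H,\\ 0&\text{otherwise.}\end{cases}
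\]
We call a family of varieties $X_t$ an \emph{exact realisation} of $(\al\,;\be)$ if $\#X_t(\F_q)=P(q)\pm q^c\,\cT_q(t)$ for a fixed polynomial $P$, sign and integer $c$.

\subsection{Motivation}
When $K=\Q$, Beukers, Cohen and Mellit \cite[Theorem 1.5]{BCM} found an exact realisation by compactifying a hypersurface with $d+2$ monomials in a $d$-dimensional torus. Abdelraouf counted the points on coverings of these hypersurfaces. He deduced the following result, stated in terms of the gamma triples recalled in Section \ref{sec:sums}.

\begin{theo}[{\cite[Theorem 1.3]{Abd}}]\label{th:abd}
Suppose that $K\ne\Q$ and $2\sum_i(\al_i-\be_i)=0$ in $\Q/\Z$. Then there are a gamma triple $(\ga,\delta,M)$ with $K\subset\Q(\zeta_M)$, a polynomial $P$, and compactified toric hypersurfaces $\overline{V_t}$ such that
\[
\#\overline{V_t}(\F_q)=P(q)-\sum_{j=0}^{M-1}J_j\,F_q(\ga,j\delta,M\mid t/\ga^\ga)
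\]
for all $q\equiv1\pmod M$ coprime to the entries of $\ga$. Each $J_j$ is a power of $q$ times a product of Gauss sums, and one of the $M$ hypergeometric sums is $F_q(\al\,;\be\mid t/\ga^\ga)$.
\end{theo}

This realisation is in general not exact. The wanted sum is multiplied by Gauss sums, and it is accompanied by sums that are not conjugate to it. The parameters are also restricted, and $q$ must be the size of a finite field over the integers of $\Q(\zeta_M)$ rather than of $K$.

Other constructions for general parameters also give the hypergeometric motive as one piece among several. Katz \cite[Chapter 8]{KatzRLS} finds it in an eigenspace of the cohomology of a cyclic cover. Kelly and Voight \cite{KV} factor the zeta function of a partial compactification of such a cover, with one factor for each divisor of its degree. In rank two, the motive is studied through Euler's curve by Golfieri Madriaga, Pacetti and Rodriguez Villegas \cite{GPV}. For $K=\Q$, the counterpart of \cite{BCM} for local systems is studied by Abdelraouf and Gugiatti \cite{AG}.

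\subsection{Our results}
We construct two exact realisations of arbitrary parameters $(\al\,;\be)$, and then ask whether a smooth one exists.

\subsection*{Realisation I}
The first family is built from a toric hypersurface with $d+2$ monomials. Unlike in \cite[Theorem 1.8]{Abd}, its Gale dual has zero components. They are used to cancel the unwanted terms.

\begin{theo}\label{th:I}
There are a projective family $X$ over $\Z[1/N][t^{\pm1}]$, of some relative dimension $D$, and a monic polynomial $P\in\Z[q]$ of degree $D$, such that
\[
\#X_t(\F_q)=P(q)+(-1)^Dq^{(D+1-z)/2}\,\cT_q(t)
\]
for all $q$ coprime to $N$ and all $t\in\F_q^\times$. Away from $t=1$, the family $X$ is the quotient of a smooth projective family by a finite \'etale group scheme.
\end{theo}

In particular, for $t\neq1$ and in characteristic not dividing $N|H|$, the variety $X_t$ is quasi-smooth, i.e., it has only finite quotient singularities.

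\subsection*{Realisation II}
If we allow more general singularities, the polynomial can be made as small as possible.

\begin{theo}\label{th:II}
There is a projective family $Y$ over $\Z[1/2N][t^{\pm1}]$, of some relative dimension $D'$, such that
\[
\#Y_t(\F_q)=1+q+\dots+q^{D'}+(-1)^{D'}q^{(D'+1-z)/2}\,\cT_q(t)
\]
for all $q$ coprime to $2N$ and all $t\in\F_q^\times$. It is a finite quotient of an explicit hypersurface in a weighted projective space. For $t\in\C\setminus\{0,1\}$, the space $Y_t(\C)$ is a rational homology manifold.
\end{theo}

Write $H^i_{\mathrm{prim}}$ for $\ell$-adic cohomology modulo the powers of an ample class.

\begin{corol}\label{cor:prim}
Let $t\in\Q\setminus\{0,1\}$. Then $H^i_{\mathrm{prim}}(Y_{t,\overline\Q})=0$ for $i\ne D'$. The space $H^{D'}_{\mathrm{prim}}(Y_{t,\overline\Q})$ has dimension $n[K:\Q]$, and for all but finitely many $p$ the trace on it of the geometric Frobenius at $q$ is $q^{(D'+1-z)/2}\cT_q(t)$.
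\end{corol}

\subsection*{Smooth realisations}
One would most like Theorem \ref{th:I} with $X$ smooth. This is false, whatever family is used. For $j\in(\Z/N\Z)^\times/H$, let
\[
f_j(T)=\prod_{i=1}^n(T-e^{2\pi i j\al_i}),\qquad g_j(T)=\prod_{i=1}^n(T-e^{2\pi ij\be_i}).
\]

\begin{defi}\label{def:obs}
The parameters are \emph{obstructed} if there are an odd prime $\ell$ unramified in $K$, a valuation $v$ of $\overline\Q$ with $v(\ell)=1$, and a root of unity $\zeta\ne1$ of order prime to $\ell$, such that $g_j(\zeta)\ne0$ for all $j$ and the integer
\[
\sum_{j}\ord_{T=\zeta}(f_j)\cdot v(g_j(\zeta))
\]
is odd.
\end{defi}

\begin{theo}\label{th:obs}
Suppose that $(\al\,;\be)$ are obstructed. Let $U$ be a non-empty open subscheme of $\Spec\Z[t,1/Nt(1-t)]$, and let $Q\in\Z[q^{\pm1}]$ have $Q(1)$ odd. Then there is no smooth projective family $V\to U$ of constant relative dimension such that, for each $q\equiv1\pmod N$, the number
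\[
\#V_t(\F_q)-Q(q)\,\cT_q(t)
\]
is independent of $t\in U(\F_q)$. In particular, $(\al\,;\be)$ have no smooth projective exact realisation.
\end{theo}

Every abelian number field is the field of definition of some obstructed parameters (Example \ref{ex:K}). In the positive direction, we have the following.

\begin{prop}\label{prop:smooth}
Let $D$ be as in Theorem \ref{th:I}, and let $c=(D+1-z)/2$.
\begin{enumerate}
\item If $N$ is prime and $K=\Q(\zeta_N)$, then there is a smooth projective exact realisation over $\Z[t,1/Nt(1-t)]$.
\item For any parameters, there are a multiple $M$ of $N$, an abelian scheme $\mathcal B$ over $\Z[1/M]$, a polynomial $P_1$, and a smooth projective family $V$ over $\Z[t,1/Mt(1-t)]$ such that
\[
\#V_t(\F_q)=\#\mathcal B(\F_q)\cdot\bigl(P_1(q)+(-1)^D|H|\,q^c\,\cT_q(t)\bigr)
\]
for all $q\equiv1\pmod N$ coprime to $M$.
\end{enumerate}
\end{prop}

We do not know whether all unobstructed parameters have a smooth exact realisation. Nor do we know whether a smooth family with count $P(q)+Q(q)\cT_q(t)$, for some polynomials $P$ and $Q\ne0$, always exists. We have not tried to minimise $D$ or $D'$.

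\subsection{Application: parameters defined over $\Q$}
The completion of Beukers, Cohen and Mellit is called non-singular in the statement of \cite[Theorem 1.5]{BCM}, but their construction only guarantees that it is quasi-smooth (see \cite[Section 5.2]{Abd}). By Theorem \ref{th:obs}, no other construction can do better in general. For instance, the parameters $((1/2,0)\,;(1/6,5/6))$, with gamma vector $(-3,-2,-2,1,6)$, are obstructed: take $\zeta=-1$ and $\ell=3$. This example is typical.

\begin{theo}\label{th:density}
There is a constant $c_0>0$ such that, for large $n$, the proportion of the parameters of rank $n$ defined over $\Q$ that have a smooth projective exact realisation is at most $e^{-c_0\sqrt n}$.
\end{theo}

\subsection*{Structure of the paper}
Section \ref{sec:sums} recalls the definition of the sums and compares it with that of \cite{Abd}. In Section \ref{sec:tori}, we introduce our hypersurface and count points on its twisted forms. Section \ref{sec:fan} constructs an equivariant fan. We prove Theorems \ref{th:I} and \ref{th:II} in Section \ref{sec:real}, Theorem \ref{th:obs} and Proposition \ref{prop:smooth} in Section \ref{sec:smooth}, and Theorem \ref{th:density} in Section \ref{sec:density}.

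\section{Finite hypergeometric sums}\label{sec:sums}

Fix a non-trivial additive character $\psi$ of $\F_q$ and an injective homomorphism $\omega\colon\overline\F_p^\times\to\C^\times$. Let $M_q=\frac1{q-1}\Z/\Z$. The characters of $\F_q^\times$ are $\chi_m=\omega^{(q-1)m}$ for $m\in M_q$. We write $\Tr$ for the trace to $\F_q$.

Let $\xi$ be a finite multiset in $\Q/\Z$ with $q\xi=\xi$. It is a union of orbits $O$ under multiplication by $q$. Choose $x_O\in O$, and put
\[
\cG(\xi)=\prod_O\ \sum_{u\in\F_{q^{|O|}}^\times}\omega(u)^{(q^{|O|}-1)x_O}\,\psi(\Tr u).
\]
The factors are Gauss sums and do not depend on the choice of $x_O$. A factor equals $-1$ if $x_O=0$, and has absolute value $q^{|O|/2}$ otherwise. If $m\in M_q$, the translate $\xi+m$ is again stable under $q$.

\begin{defi}[cf.\ \cite{Beu}]\label{def:sum}
For $q\bmod N\in H$ and $t\in\F_q^\times$, let
\[
F_q(\al\,;\be\mid t)=\frac1{1-q}\sum_{m\in M_q}\frac{\cG(\al+m)\,\cG(-\be-m)}{\cG(\al)\,\cG(-\be)}\,\chi_m((-1)^nt).
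\]
\end{defi}

Replacing $\psi(u)$ by $\psi(au)$ multiplies the $m$-th term by $\chi_m(a)^{-n}\chi_m(a)^n=1$. An automorphism of $\overline\Q$ changes $\psi$ and multiplies $\al$, $\be$ and $m$ by a common unit. Hence $F_q(\al\,;\be\mid t)\in K$, and
\begin{equation}\label{eq:trace}
\cT_q(t)=\frac1{|H|}\sum_{j\in(\Z/N\Z)^\times}F_q(j\al\,;j\be\mid t)\qquad\text{if } q\bmod N\in H.
\end{equation}

We will use the following result of Katz. We have pulled his sheaves back by $t\mapsto1/t$ and twisted them by constants.

\begin{theo}[{\cite[Theorem 8.4.2]{KatzESDE}}]\label{th:katz}
Let $p\equiv1\pmod N$, let $\ell\neq p$, and identify $\overline\Q_\ell$ with $\C$. For each $j\in(\Z/N\Z)^\times/H$, there is a lisse $\overline\Q_\ell$-sheaf $\mathcal H_j$ on $\Ps^1\setminus\{0,1,\infty\}$ over $\F_p$ with Frobenius traces $F_q(j\al\,;j\be\mid t)$. It is tame, geometrically irreducible, of rank $n$ and pure of weight $z-1$. Its monodromy at $1$ is a pseudo-reflection. For a suitable generator of tame inertia, independent of $j$, its monodromy at $0$ and the inverse of its monodromy at $\infty$ have characteristic polynomials $g_j$ and $f_j$.
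\end{theo}

\subsection{Gamma triples}
A gamma triple $(\ga,\delta,M)$ consists of a primitive vector $\ga$ of non-zero integers with sum zero, an integer vector $\delta$ of the same length, and an integer $M\geq1$. Let $\xi_i=\{y\in\Q/\Z\mid\ga_iy=-\delta_i/M\}$. The triple represents $(\al\,;\be)$ if, for some multiset $\rho$,
\[
\bigsqcup_{\ga_i<0}\xi_i=\al\sqcup\rho,\qquad\bigsqcup_{\ga_i>0}\xi_i=\be\sqcup\rho.
\]
Let $\ga^\ga=\prod_i\ga_i^{\ga_i}$. For $q\equiv1\pmod M$ coprime to all $\ga_i$, the sum defined in \cite{Abd} is
\[
F_q(\ga,\delta,M\mid t)=\frac1{1-q}\sum_{m\in M_q}q^{\mult_\rho(-m)-\mult_\rho(0)}\prod_i\frac{\cG(\delta_i/M-\ga_im)}{\cG(\delta_i/M)}\cdot\chi_m(\ga^\ga t).
\]
The case $M=1$ is the sum of \cite{BCM}. The next proposition shows that our theorems concern the same sums as theirs, also when $q\not\equiv1\pmod N$.

\begin{prop}
Whenever $F_q(\ga,\delta,M\mid t)$ is defined, it equals $F_q(\al\,;\be\mid t)$.
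\end{prop}

\begin{proof}
Each $\xi_i$ is stable under $q$, hence so are $\rho$, $\al$ and $\be$. Let $r\ge1$ be coprime to $q$, let $x\in M_q$, and let $\xi=\{y\mid ry=x\}$. We need the Hasse--Davenport relation in the form
\begin{equation}\label{eq:HD}
\frac{\cG(\xi+m)}{\cG(\xi)}=\chi_m(r)^{-r}\,\frac{\cG(x+rm)}{\cG(x)}.
\end{equation}
Up to sign, $\cG(\xi+m)$ is the Mellin transform of the trace function of the Kloosterman sheaf of the algebra $\prod_O\F_{q^{|O|}}$ with the characters $\xi$ \cite[\S7]{DelST}. This sheaf is geometrically irreducible, and geometrically isomorphic to the direct image under $u\mapsto u^r$ of the rank one sheaf with trace $\chi_x(u)\psi(ru)$ \cite[4.1.2, 5.6.2]{KatzGKM}. The two trace functions are therefore proportional. Taking Mellin transforms and comparing with $m=0$ gives \eqref{eq:HD}.

By \eqref{eq:HD}, the product over $i$, multiplied by $\chi_m(\ga^\ga)$, equals
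\[
\chi_m(-1)^{n+|\rho|}\,\frac{\cG(\al+m)\cG(-\be-m)}{\cG(\al)\cG(-\be)}\cdot\frac{\cG(\rho+m)\cG(-\rho-m)}{\cG(\rho)\cG(-\rho)}.
\]
By the reflection formula for Gauss sums, the last fraction is $\chi_m(-1)^{|\rho|}q^{\mult_\rho(0)-\mult_\rho(-m)}$.
\end{proof}

\section{Hypersurfaces in twisted tori}\label{sec:tori}

In this section, $q$ is coprime to $N$. The bracket $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.

\subsection{Quotients of Kummer coverings}
Let $E$ be a finite $H$-set. Let $\delta\in(\frac1N\Z/\Z)^E$ have exact order $N$ and satisfy $\delta_{he}=h\delta_e$. We identify $x\in(\frac1N\Z/\Z)^E$ with the character $\eta\mapsto\eta^{Nx}=\prod_e\eta_e^{Nx_e}$ of $\mu_N^E$. The kernel $G_\delta$ of $\delta$ is stable under $H$. So $G_\delta\rtimes H$ acts on the affine space with coordinates $(y_e)_{e\in E}$. We always write $w_e=y_e^N$.

For $h\in H$, let $\phi_h$ be the $q$-Frobenius composed with $h^{-1}$, so that $\phi_h(y)_e=y_{he}^q$. The rational points of a finite quotient are the Frobenius-stable orbits. Thus, for any quasi-projective $Z$ over $\F_q$ with an action of $G_\delta\rtimes H$,
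\begin{equation}\label{eq:burnside}
\#\bigl(Z/(G_\delta\rtimes H)\bigr)(\F_q)=\frac1{|H|}\sum_{h\in H}\frac1{|G_\delta|}\sum_{\eta\in G_\delta}\#\{y\in Z(\overline\F_q)\mid\phi_h(y)=\eta y\}.
\end{equation}

The fixed points of $\phi_h$ in $\overline\F_q^E$ form an algebra $\cA_h\cong\prod_O\F_{q^{|O|}}$, where $O$ runs over the cycles of $h$ on $E$. Suppose that $x\in(\Q/\Z)^E$ satisfies $x_{he}=qx_e$. Choose $e\in O$ for each cycle, and define
\[
\omega^x(w)=\prod_O\omega(w_e)^{(q^{|O|}-1)x_e}\qquad(w\in\cA_h),
\]
where a factor with $w_e=0$ means $[x_O=0]$. This does not depend on the choices. It applies to $x=j\delta$ exactly when $j$ belongs to
\[
\Lambda_h=\{j\in\Z/N\Z\mid j(q-h)=0\}.
\]
If $\sum_ex_e=0$, then $\omega^x$ is trivial on the scalars $\F_q^\times$. If $\nu\in\Z^E$ is $H$-invariant, then $\chi_m(w^\nu)=\omega^{m\nu}(w)$ for $w\in\cA_h^\times$.

\begin{lem}\label{lem:kummer}
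For $w\in\cA_h$, we have
\[
\frac1{|G_\delta|}\#\{(y,\eta)\mid \eta\in G_\delta,\ y^N=w,\ \phi_h(y)=\eta y\}=\sum_{j\in\Lambda_h}\omega^{j\delta}(w).
\]
If $G_\delta$ is replaced by $\mu_N^E$, only the term $j=0$ remains.
\end{lem}

\begin{proof}
The indicator function of $G_\delta$ is $\frac1N\sum_j\omega(\eta^{Nj\delta})$, and $|G_\delta|=N^{|E|-1}$. So the left-hand side is a sum over $j\in\Z/N\Z$ of products over the cycles. With $x=j\delta$, the factor of $O$ is $N^{-|O|}\sum\omega(\eta^{Nx})$, summed over the pairs $(y,\eta)$ in the coordinates of $O$.

If $w_O=0$, then $y=0$ and $\eta$ is arbitrary, so the factor is $[x_O=0]$. Otherwise, $y$ runs over a coset of $\mu_N^O$ and $\eta=\phi_h(y)/y$. Multiplying $y$ by $\theta\in\mu_N^O$ multiplies $\eta^{Nx}$ by $\prod_e\theta_{he}^{N(qx_e-x_{he})}$. So the factor vanishes unless $x_{he}=qx_e$ on $O$. In that case the product $\eta^{Nx}$ telescopes to $w_e^{(q^{|O|}-1)x_e}$.
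\end{proof}

\subsection{The hypersurface}\label{ss:data}
Let $\kappa\subset\Q/\Z$ be the union of the $H$-orbits of $1/r$, over the primes $r$ dividing $N$, and let $k=|\kappa|$. We regard an $H$-stable multiset as a disjoint union of orbits, hence as an $H$-set with a tautological map $\delta$ to $\Q/\Z$. Let $I$, $J$ and $L_+$ be the $H$-sets $\al$, $-\be$ and $\kappa$. Let $L_-$ consist of the negatives of the non-zero entries of these three multisets. Put
\[
L=L_+\sqcup L_-,\qquad E=I\sqcup J\sqcup L,\qquad G=G_\delta.
\]
The following properties are immediate.
\begin{itemize}
\item[(P1)] We have $\sum_e\delta_e=0$. No $\delta_e$ with $e\in L$ is zero, and $\delta|_L$ has exact order $N$.
\item[(P2)] If $j\in\Z/N\Z$ is not a unit, then $j\delta_e=0$ for some $e\in L_+$.
\item[(P3)] If $i\in I$ and $i'\in J$, then $\delta_i+\delta_{i'}\ne0$.
\end{itemize}
Let $\ga\in\Z^E$ be $-1$ on $I$, $1$ on $J$ and $0$ on $L$. Let $\epsilon_e=-1$ on $L_-$ and $\epsilon_e=1$ elsewhere. For $S\subset E$, define
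\[
s_S(w)=\sum_{e\notin S}\epsilon_ew_e,\qquad R(w)=\prod_{e\in J}w_e-\tau\prod_{e\in I}w_e,\qquad\tau=(-1)^nt,
\]
and write $s=s_\emptyset$. In $\Gm^E/\Gm$, the equations $s=R=0$ define a toric hypersurface with $|E|$ monomials and Gale dual $\ga$. We denote its dimension by $D$, and set $c=|L_-|-1$. Thus
\[
D=|E|-3=4n+2k-z-3,\qquad c=2n+k-z-1=(D+1-z)/2.
\]

\subsection{Main count}
For $h\in H$, $j\in\Lambda_h$ and an $h$-stable subset $S\subsetneq E$, let
\[
\Theta_{h,j,S}=\sum_{w\in\cA_h^\times,\ R(w)=s_S(w)=0}\omega^{j\delta}(w).
\]
For a cycle $O$ and $e\in O$, put $\cG_O(x)=\sum_u\omega(u)^{(q^{|O|}-1)x_e}\psi(\epsilon_e\Tr u)$, where $u$ runs over $\F_{q^{|O|}}^\times$. The following is a twisted form of the count in \cite[Section 3.1]{Abd}.

\begin{prop}\label{prop:count}
With $x=j\delta-m\ga$, we have
\begin{equation}\label{eq:count}
\Theta_{h,j,S}=[j=0]\frac{|\cA_h^\times|}{q(q-1)}+\frac1q\sum_{m\in M_q}\chi_m(\tau)\prod_{O\subset S}(q^{|O|}-1)[x_O=0]\prod_{O\not\subset S}\cG_O(x).
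\end{equation}
If $j$ is a unit, then $h=q\bmod N$ and
\begin{equation}\label{eq:open}
\Theta_{h,j,\emptyset}=(q-1)(-1)^Dq^c\,F_q(j\al\,;j\be\mid t).
\end{equation}
\end{prop}

\begin{proof}
Insert the identities
\[
[R(w)=0]=\frac1{q-1}\sum_m\chi_m(\tau w^{-\ga}),\qquad[s_S(w)=0]=\frac1q\sum_{u\in\F_q}\psi(us_S(w)).
\]
The terms with $u=0$ vanish unless $x=0$, which by (P1) means $j=0$ and $m=0$. Since $\sum_ex_e=0$, the substitution $w\mapsto w/u$ shows that the $q-1$ values $u\ne0$ contribute equally. For $u=1$, the sum over $w$ factors over the cycles. This gives \eqref{eq:count}.

Let $j$ be a unit. Then $h=q$ by the definition of $\Lambda_h$. The cycles in $I$ and $J$ contribute $\cG(j\al+m)\cG(-j\be-m)$, and those in $L_+$ contribute $\cG(j\kappa)$. The cycles in $L_-$ contribute the complex conjugate of $(-1)^z\cG(j\al)\cG(-j\be)\cG(j\kappa)$, a number of absolute value $q^{|L_-|/2}$. Hence
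\[
\prod_O\cG_O(x)=(-1)^zq^{c+1}\,\frac{\cG(j\al+m)\cG(-j\be-m)}{\cG(j\al)\cG(-j\be)}.
\]
Since $D\equiv z+1\pmod2$, this gives \eqref{eq:open}.
\end{proof}

\section{Combinatorics of the fan}\label{sec:fan}

The staircase fan used in \cite{BCM,Abd} need not be $H$-stable. We replace it by a fan that is $H$-stable and is a product in the directions indexed by $L$. For a cone $\sigma\subset\R^E_{\ge0}$, let $S_\sigma$ be the set of coordinates that do not vanish identically on $\sigma$. Let
\[
C_0=\{u\in\R_{\ge0}^{I\sqcup J}\mid\ga\cdot u=0\}.
\]
If $\sigma_0\subset C_0$ is a non-zero cone, then $S_{\sigma_0}$ meets both $I$ and $J$. The next lemma is a standard equivariant resolution (cf.\ \cite{CHS}).

\begin{lem}\label{lem:fan}
A sequence of star subdivisions turns $C_0$ into a unimodular $H$-stable fan $\Sigma_0$ in which no cone has two distinct rays in the same $H$-orbit.
\end{lem}

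\begin{proof}
The barycentric subdivision is simplicial and $H$-stable. It has the last property, because the rays of one of its cones come from faces of different dimensions.

In any fan with these three properties, suppose that $u$ and $hu$ lie in one cone. Then $h$ fixes each ray of the smallest cone containing $u$, so $hu=u$. Hence the star subdivisions at the points of an orbit $Hu$ commute, and performing all of them preserves the three properties. Now apply the usual algorithm \cite[Theorem 11.1.9]{CLS}, subdividing at a whole orbit in each step. Every cone that is subdivided is replaced by cones of smaller multiplicity, so the process ends in a unimodular fan.
\end{proof}

Let $\Sigma$ be the collection of the cones
\[
\sigma=\sigma_0\times\R_{\ge0}^{L'},\qquad\sigma_0\in\Sigma_0,\quad L'\subset L,\quad S_\sigma=S_{\sigma_0}\sqcup L'\ne E.
\]
We identify them with their images in $\R^E/\R\mathbf1$, where $\mathbf1=(1,\dots,1)$.

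\begin{prop}
The collection $\Sigma$ is a complete, unimodular, projective and $H$-stable fan in $\ga^\perp/\R\mathbf1$.
\end{prop}

\begin{proof}
The cones subdivide $\{u\in\ga^\perp\mid\min_eu_e=0\}$, which maps bijectively to $\ga^\perp/\R\mathbf1$. Each of them is unimodular and lies in a coordinate hyperplane, whose lattice maps isomorphically to $\Z^E/\Z\mathbf1$.

Before $C_0$ is subdivided, the same recipe gives the restriction to $\ga^\perp$ of the fan of projective space. This fan is projective. A star subdivision of the first factor at $u$ induces the star subdivision at $(u,0)$, and star subdivisions are projective morphisms \cite[Proposition 11.1.6]{CLS}.
\end{proof}

\section{Realisations}\label{sec:real}

\subsection{Realisation I}\label{ss:I}
We work over $\Z[1/N]$. View $\Sigma$ as a fan in $\R^E/\R\mathbf1$, and let $\Ps_\Sigma$ be the corresponding toric scheme with torus $\Gm^E/\Gm$ and homogeneous torus coordinates $y_e$. The primitive character $y^\ga$ makes $\Ps_\Sigma$ the product of $\Gm$ and a smooth projective toric scheme. So $t=(-1)^ny^{N\ga}$ defines a smooth projective morphism $\Ps_\Sigma\to\Gm$.

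The $y_e$ also define a morphism $\Ps_\Sigma\to\Ps^{|E|-1}$. Let $\widetilde X$ be the inverse image of the Fermat hypersurface $\sum_e\epsilon_ey_e^N=0$, and define
\[
X=\widetilde X/(G\rtimes H).
\]
Let $\T_\sigma\subset\Gm^E$ be the subtorus whose cocharacters are spanned by $\sigma$ and $\mathbf1$. The intersection of $\widetilde X_t$ with the orbit of $\sigma$ is
\begin{equation}\label{eq:stratum}
\{y\in\Gm^E\mid R(w)=s_{S_\sigma}(w)=0\}/\T_\sigma.
\end{equation}

\begin{lem}\label{lem:regular}
The family $\widetilde X$ is smooth away from $t=1$.
\end{lem}

\begin{proof}
It suffices to show that each stratum \eqref{eq:stratum} is a smooth divisor in its orbit, or empty. Put $S=S_\sigma$. At a point of the stratum, the logarithmic gradients of $s_S$ and $R$ are non-zero multiples of $(\epsilon_ew_e[e\notin S])_e$ and $\ga$. If they are proportional, then $S=L$ and $w$ is proportional to $\ga$ on $I\sqcup J$. Then $w^\ga=(-1)^n$, so $t=1$.
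\end{proof}

\begin{proof}[Proof of Theorem \ref{th:I}]
It remains to count points, and we use \eqref{eq:burnside}. For a given $h$, only the $h$-stable cones $\sigma=\sigma_0\times\R^{L'}_{\geq0}$ contribute. By Lemma \ref{lem:fan}, $h$ fixes the rays of $\sigma_0$. So the number of fixed points of $\phi_h$ in $\T_\sigma$ is
\[
n_{h,\sigma}=(q-1)^{1+\dim\sigma_0}\prod_{O\subset L'}(q^{|O|}-1).
\]
By Lang's theorem, each solution of $\phi_h(y)=\eta y$ in \eqref{eq:stratum} lifts to exactly $n_{h,\sigma}$ solutions in $\Gm^E$. Lemma \ref{lem:kummer} gives
\begin{equation}\label{eq:X}
\#X_t(\F_q)=\frac1{|H|}\sum_{h\in H}\ \sum_{j\in\Lambda_h}\ \sum_{h\sigma=\sigma}\frac{\Theta_{h,j,S_\sigma}}{n_{h,\sigma}}.
\end{equation}

Substitute \eqref{eq:count}, and fix $h$ and $(j,m)\ne(0,0)$. Then $x=j\delta-m\ga\ne0$. So we may include the cones with $S_\sigma=E$, whose terms vanish. The sum over the $h$-stable sets $L'$ then produces the factor
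\[
\prod_{O\subset L}\bigl(\cG_O(x)+[x_O=0]\bigr).
\]
If $j$ is not a unit, then by (P2) some $O\subset L$ has $x_O=0$. For this cycle $\cG_O(x)=-1$, and the factor vanishes.

If $j$ is a unit, then $x$ has no zero in $L$, by (P1). By (P3), it cannot have zeros in both $I$ and $J$. So only $\sigma=0$ contributes. By \eqref{eq:open} and \eqref{eq:trace}, the units contribute $(-1)^Dq^c\cT_q(t)$ in total. This also holds if $q\bmod N\notin H$, since no $\Lambda_h$ then contains a unit.

The remaining terms, those with $j=m=0$, add up to
\[
P(q)=\frac1{|H|}\sum_{h}\sum_{h\sigma=\sigma}\frac1{q\,n_{h,\sigma}}\Bigl(\frac{|\cA_h^\times|}{q-1}+\prod_{O\subset S_\sigma}(q^{|O|}-1)\prod_{O\not\subset S_\sigma}(-1)\Bigr).
\]
This is a fixed rational function of $q$. Its leading term is $q^{|E|-3}=q^D$ and comes from $\sigma=0$. By the last sentence of Lemma \ref{lem:kummer}, $P(q)$ is the number of points of $\widetilde X_t/(\mu_N^E\rtimes H)$. Thus $P$ takes integer values at infinitely many integers, so it is a polynomial. Its coefficients are integers by the rationality of the zeta function of this quotient.
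\end{proof}

\subsection{Realisation II}
In this subsection, we replace $N$ by $\operatorname{lcm}(2,N)$. This does not change $H$, $K$ or $\cT_q$, and Section \ref{sec:tori} applies as it stands, with $k$, $D$ and $c$ computed for the new $N$. Now $1/2\in\kappa$. It gives two $H$-fixed indices $e_\pm\in L_\pm$, and we write $w_\pm=w_{e_\pm}$. Choose $a\in\{1,2\}$ with $a+n$ odd, and define $\nu\in\Z^E$ by
\[
w^\nu=w_+^a\,w_-\prod_{e\in I}w_e\prod_{e\in E}w_e^2.
\]
The degree $|\nu|$ is even.

Let $E'$ be a new copy of the $H$-set $(\kappa\setminus\{1/2\})\sqcup(-\kappa)$, with $\epsilon_e=1$ on the first part and $\epsilon_e=-1$ on the second. Define $\delta'$ on $E\sqcup E'$ to be $\delta+\nu/2$ on $E$ and the tautological map on $E'$. If $j\delta'=0$, then $j$ is even, so $j\delta=0$. Thus $\delta'$ has exact order $N$. With two further variables $\lambda_1,\lambda_2$, put
\[
W_0=\lambda_1s(w)+\lambda_2w_+^aR(w)+w^\nu,\qquad W=W_0+\sum_{e\in E'}\epsilon_ew_e.
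\]
Give $y_e$ weight $1$ for $e\in E$ and weight $|\nu|$ for $e\in E'$. Give $\lambda_1$ and $\lambda_2$ the weights $N(|\nu|-1)$ and $N(|\nu|-a-n)$. Then $W$ is homogeneous of degree $N|\nu|$. We define $Y$ to be the quotient of the weighted projective hypersurface $W=0$ by $G_{\delta'}\rtimes H$. Its dimension is
\[
D'=|E|+|E'|=D+2k+2.
\]

\begin{prop}\label{prop:Y}
The point count of Theorem \ref{th:II} holds.
\end{prop}

\begin{proof}
Let $C$ be the quotient of the affine hypersurface $W=0$ by the same group. By Lang's theorem, $\#C(\F_q)=1+(q-1)\#Y_t(\F_q)$. By \eqref{eq:burnside} and Lemma \ref{lem:kummer}, applied to $E\sqcup E'$,
\[
\#C(\F_q)=\frac1{|H|}\sum_h\sum_{j\in\Lambda_h}\frac1q\sum_{u\in\F_q}\ \sum_{w,\lambda}\omega^{j\delta'}(w)\psi(uW).
\]
The terms with $u=0$ give $q^{D'+1}$.

Let $u\ne0$, and sum first over the coordinates in $E'$, which may now be zero. If $j$ is not a unit, some cycle in $E'$ carries the trivial character, and the sum vanishes. If $j$ is a unit, opposite cycles give complex conjugate Gauss sums, and the sum is $q^{k-1}\chi_{1/2}(u)\overline{\cG(1/2)}$.

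Next, the sum over $\lambda$ gives $q^2[s=w_+R=0]$. Finally, $\sum_{u\neq0}\chi_{1/2}(u)\psi(uw^\nu)$ equals $\cG(1/2)\,\omega^{\nu/2}(w)$ if no coordinate in $E$ vanishes, and is zero otherwise. Since $j\delta'+\nu/2=j\delta$ on $E$, a unit $j$ contributes $q^{k+1}\Theta_{h,j,\emptyset}$. The result follows from \eqref{eq:open} and \eqref{eq:trace}.
\end{proof}

We now fix $t\in\C\setminus\{0,1\}$ and study the singularities.

\begin{lem}\label{lem:milnor}
Let $\mathbf x\in\C^E\times\C^2$ be a non-zero critical point of $W_0$ with $W_0(\mathbf x)=0$. Let $S=\{e\in E\mid y_e(\mathbf x)=0\}$, and let $j$ be a unit modulo $N$. Consider the part of the cohomology of the Milnor fibre at $\mathbf x$ on which $\mu_N^S$ acts by $j\delta'|_S$. On this part, the monodromy does not have the eigenvalue $-1$.
\end{lem}

\begin{proof}
We may multiply $W_0$ and the $y_e$, $e\in S$, by $\mu_N^S$-invariant units, and we may use any invariant functions as the other local coordinates. Suppose that this makes $W_0$ weighted homogeneous of degree $d\in\Z$, where $y_e$ has weight $b_e/N$ for some $b\in\Z^S$ and the other coordinates have integer weights. The corresponding flow shows that the $d$-th power of the monodromy acts as $(\zeta_N^{b_e})_e\in\mu_N^S$. So it suffices to achieve
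\begin{equation}\label{eq:weights}
j\,b\cdot\delta+\tfrac12(b\cdot\nu-d)\ne0\quad\text{in }\Q/\Z.
\end{equation}
At $\mathbf x$, the derivatives in $\lambda$ give $s=w_+R=0$. Hence $w^\nu=0$ and $S\ne\emptyset$.

\emph{First, suppose that $S=E$.} We take $b=\mathbf1$. By (P1), \eqref{eq:weights} says that $d$ is odd. If $\lambda_1(\mathbf x)\ne0$, then $W_0=\lambda_1(s+w_+u)$ with $u(\mathbf x)=0$. Rescaling $y_{e_+}$ turns this into $\lambda_1s$, so we can take $d=1$.

Otherwise $\lambda_2(\mathbf x)\ne0$. Put $u=-\prod_{e\in E}w_e^2/(\tau\lambda_2)$ and choose $i\in I$. Use $w_i(1+w_-u)$ and $w_-(1+w_iu)$ in place of $w_i$ and $w_-$. This preserves $w_i-w_-$, hence $s$, and it turns $W_0$ into $\lambda_1s+\lambda_2w_+^aR$. We take $d=a+n$, with $\lambda_1$ of weight $d-1$.

\emph{Now suppose that $S\ne E$.} Then $\lambda_1(\mathbf x)=0$. To see this, differentiate in $w_+$ if $e_+\notin S$, and in any $w_e$ with $e\notin S$ otherwise. We use $s$ as a coordinate in place of one $w_e$ with $e\notin S$. Adding an invariant function to $\lambda_1$, we get
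\[
W_0=\lambda_1s+W_1,\qquad W_1=(\lambda_2w_+^aR+w^\nu)|_{s=0}.
\]
We give $s$ weight $0$ and $\lambda_1$ weight $d$, so only $W_1$ matters. In each of the following cases we find $b\cdot\delta\ne0$ and $d\equiv b\cdot\nu\pmod2$, which implies \eqref{eq:weights}.

\emph{(a) $S$ contains some $i\in I$ and some $i'\in J$.} Let $b$ be the indicator function of $\{i,i'\}$. Then $b\cdot\nu=5$, and $b\cdot\delta\ne0$ by (P3). Put $R_S=\prod_{S\cap J}w_e-\prod_{S\cap I}w_e$.

If $\lambda_2(\mathbf x)\ne0$, we absorb $w^\nu$ into the term $-\tau\lambda_2w_+^a\prod_Iw_e$. After rescaling $y_i$, the function $W_1$ is a unit times $w_+^aR_S$, and we take $d=1$.

If $\lambda_2(\mathbf x)=0$, we rescale $y_i$ so that $R$ is a unit times $R_S$. We divide $W_1$ by the unit factor of $w^\nu$, and absorb the remaining unit into $\lambda_2$. Then we take $d=5$, with $\lambda_2$ of weight $4$.

\emph{(b) $R(\mathbf x)\ne0$.} Then $e_+\in S$ and $W_1=w_+^au$, where $u$ is either a unit or can replace $\lambda_2$ as a coordinate. Take for $b$ the indicator function of $e_+$, and $d=a$. Then $b\cdot\nu=a+2$ and $b\cdot\delta=1/2$.

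\emph{(c) $R(\mathbf x)=0$, and $S$ does not meet both $I$ and $J$.} Then $S\subset L$. As in Lemma \ref{lem:regular}, the condition $t\ne1$ allows us to use $R$ as a further coordinate. If $\lambda_2(\mathbf x)\ne0$, the derivative in $R$ gives $e_+\in S$. Then $W_1/w_+^a$ can replace $R$ as a coordinate, and we conclude as in (b).

If $\lambda_2(\mathbf x)=0$, we remove the units as in (a). Take for $b$ the indicator function of any $e\in S$, and $d=\nu_e$. We choose the weight of $\lambda_2$ to make $W_1$ homogeneous. Here $\delta_e\ne0$ by (P1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:II}]
By Proposition \ref{prop:Y}, only the last assertion remains. It is enough to show that $\{W=0\}/G_{\delta'}$ is a rational homology manifold away from the origin. Indeed, $Y_t$ is locally a finite quotient of a slice to the $\C^\times$-action on this space.

Let $\Gamma\subset G_{\delta'}$ be the stabiliser of a non-zero singular point of $\{W=0\}$. By the Wang sequence of the Milnor fibration and Alexander duality, the link modulo $\Gamma$ is a rational homology sphere provided that the monodromy has no eigenvalue $1$ on the $\Gamma$-invariant reduced cohomology of the Milnor fibre.

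The coordinates in $E'$ vanish at the point. So it has the form $(\mathbf x,0)$, with $\mathbf x$ as in Lemma \ref{lem:milnor}. The characters of $\mu_N^{S\sqcup E'}$ that are trivial on $\Gamma$ are the restrictions of the $j\delta'$. By the Thom--Sebastiani theorem \cite{Mas}, the reduced cohomology, with its monodromy and group action, is the tensor product of that of $W_0$ and those of the $\pm y_e^N$, $e\in E'$.

The reduced cohomology for $\pm y^N$ is the sum of the non-trivial characters of $\mu_N$, and the monodromy acts on it as $\zeta_N\in\mu_N$. So only units $j$ occur. For them, the monodromy on the factors from $E'$ is $-1$, because $\sum_{e\in E'}\delta'_e=1/2$. Lemma \ref{lem:milnor} now excludes the eigenvalue $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prim}]
By Poincar\'e duality, $H^i(Y_{t,\overline\Q})$ embeds in the cohomology of a resolution. Thus, for almost all $p$, it is pure of weight $i$ and agrees with the cohomology of the reduction. By Theorem \ref{th:II}, the alternating trace of Frobenius on $H^*_{\mathrm{prim}}$ is $(-1)^{D'}q^{(D'+1-z)/2}\cT_q(t)$.

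Take a large $p\equiv1\pmod N$ and $q=p^r$. By Theorem \ref{th:katz}, this is $(-1)^{D'}$ times the sum of the $r$-th powers of $n[K:\Q]$ numbers of absolute value $p^{D'/2}$. By purity there is no cancellation between different degrees, and the corollary follows.
\end{proof}

\section{Smooth realisations}\label{sec:smooth}

\subsection{The obstruction}
The obstruction comes from the unimodularity of the cup product. For a single isometry, unimodularity restricts the value of the characteristic polynomial at $-1$. This was used by Gross and McMullen \cite{GM}, and for Frobenius by Elsenhans and Jahnel \cite{EJ}. To treat every $\zeta$, we twist the cup product by complex conjugation and compare it with a Bezoutian. The link between Bezoutians and hypergeometric groups appears in work of Jouve and Rodriguez Villegas \cite{JRV}.

Let $f,g$ be coprime monic polynomials of degree $n$ over a field $F$. Let $\res$ denote the coefficient of $T^{-1}$ in the expansion of a rational function at infinity. On $\HH=F[T]/(g)$, define
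\[
\Bez(x,y)=\res(xyf/g),\qquad Bx=Tx,\qquad Ax=Tx-\Bez(x,1)\cdot1.
\]

\begin{lem}\label{lem:bez}
The form $\Bez$ is non-degenerate, and $A$ and $B$ are self-adjoint for it. Their characteristic polynomials are $f$ and $g$, and $A-B$ has rank one.
\end{lem}

\begin{proof}
The pairing $\res(xy/g)$ is perfect over any ring containing the coefficients of $g$, and $f$ is invertible modulo $g$. Self-adjointness and the rank are clear. Finally,
\[
\frac{\det(T-A)}{\det(T-B)}=1+\sum_{i\ge0}\Bez(B^i1,1)\,T^{-i-1}=\frac fg.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:obs}]
Suppose that $\pi\colon V\to U$ exists, and let $d$ be its relative dimension. Let $\ell$, $v$ and $\zeta$ be as in Definition \ref{def:obs}. Let $F$ be the completion of $K(\zeta)$ at $v$, with valuation ring $\OO$. It is unramified over $\Q_\ell$, so $v(F^\times)=\Z$. Let $\HH_j$ and $\Bez_j$ be given by Lemma \ref{lem:bez} for $(f_j,g_j)$.

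\smallskip\noindent\textbf{(1) The monodromy.}
Take a large prime $p\equiv1\pmod N$, and write $Q=\sum_rQ_rq^r$. On $U_{\F_p}$, consider the virtual sheaf
\[
\sum_i(-1)^i[R^i\pi_*\overline\Q_\ell]-\sum_{r,j}Q_r[\mathcal H_j(-r)].
\]
It has the same traces as the geometrically constant virtual sheaf given by its stalk at an $\F_p$-point. By Chebotarev's theorem, the two are equal.

Now separate the weights. The non-trivial geometric constituents of $R^i\pi_*\overline\Q_\ell$ are the $\mathcal H_j$, with a common multiplicity $m_i$. Here $m_i=|Q_r|$ if $i=z-1+2r$, and $m_i=0$ otherwise. So $\sum_im_i$ is odd. By Poincar\'e duality $m_i=m_{2d-i}$, and hence $m=m_d$ is odd.

For large $p$, the specialisation map from $\pi_1(U(\C))$ to the tame fundamental group of $U_{\overline\F_p}$ has dense image and respects inertia \cite[XIII]{SGA1}. So Theorem \ref{th:katz} also describes the constituents over $\C$, up to a permutation of the indices $j$. Moreover, $R^d\pi_*\Q$ is semisimple on $U(\C)$ \cite[4.2.6]{DelH}.

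Choose a negative $t_0\in U(\Q)$, and let
\[
\Lambda=\bigl(H^d(V_{t_0}(\C),\Z)/\text{torsion}\bigr)\otimes\OO.
\]
Take two positively oriented circles in $U(\C)$ through $t_0$, centred on the real axis. The first encloses $0$ and $1$, and the second encloses $0$ but not $1$. Let $A$ and $B$ be their monodromies. They generate the monodromy group, since the local system extends to $\Ps^1\setminus\{0,1,\infty\}$. By Levelt's theorem \cite[Theorem 3.5]{BH},
\begin{equation}\label{eq:decomp}
\Lambda\otimes F\cong\Lambda_0\oplus\bigoplus_j\HH_j\otimes F^m
\end{equation}
compatibly with $A$ and $B$, which act trivially on $\Lambda_0$. The $\HH_j$ are absolutely irreducible, non-trivial and pairwise non-isomorphic.

\smallskip\noindent\textbf{(2) A unimodular form.}
Complex conjugation on $V_{t_0}(\C)$ induces an $\OO$-linear involution $\iota$ of $\Lambda$. It reverses both circles, so $\iota A\iota=A^{-1}$ and $\iota B\iota=B^{-1}$. Let $\langle\,,\rangle$ be the cup product, and put $\mathsf b(x,y)=\langle x,\iota y\rangle$. This form is unimodular, and $A$ and $B$ are self-adjoint for it. By Lemma \ref{lem:bez} and Schur's lemma, \eqref{eq:decomp} is orthogonal for $\mathsf b$. On the $j$-th summand, $\mathsf b=\Bez_j\otimes\,\mathsf b_j$ for some form $\mathsf b_j$ on $F^m$.

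By the \emph{$\zeta$-part} of a module, we mean the part on which the eigenvalues of $B$ are congruent to $\zeta$ at $v$. By Hensel's lemma, the $\zeta$-part of $\Lambda$ is the image of an idempotent in $\OO[B]$. This idempotent is self-adjoint, so $\mathsf b$ is unimodular on the $\zeta$-part. Hence its determinant there, in any $F$-basis, has even valuation.

\smallskip\noindent\textbf{(3) The determinant.}
We compute the same valuation from \eqref{eq:decomp}. As $\zeta\not\equiv1$, the summand $\Lambda_0$ does not contribute. The roots of unity congruent to $\zeta$ are the $\zeta\eta$ with $\eta$ of order $\ell^i$, $i\ge0$. Since $F$ is unramified, those with a given $i$ form one Galois orbit over $F$. Its size $\varphi(\ell^i)$ is even for $i\ge1$. As $g_j(\zeta)\ne0$, the $\zeta$-part of $\HH_j$ has even dimension. So $\mathsf b_j$ contributes a square.

The pairing $\res(xy/g_j)$ is perfect on the $\zeta$-part of $\OO[T]/(g_j)$. Therefore, the determinant of $\Bez_j$ on this lattice has valuation
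\[
\sum_{\theta}v(f_j(\theta))=\sum_{\theta,\theta'}v(\theta-\theta').
\]
Here $\theta$ and $\theta'$ run, with multiplicities, over the roots of $g_j$ and $f_j$ that are congruent to $\zeta$. The terms with $\theta'=\zeta$ add up to $\ord_{T=\zeta}(f_j)\,v(g_j(\zeta))$. The other terms come from pairs of Galois orbits with indices $i,i'\ge1$, and $i\ne i'$ because $f_j$ and $g_j$ are coprime. Each such pair contributes $\varphi(\ell^{\min(i,i')})$, which is even.

The total valuation is thus congruent to $m\sum_j\ord_{T=\zeta}(f_j)\,v(g_j(\zeta))$ modulo $2$. This number is odd, which contradicts (2).
\end{proof}

\begin{exa}\label{ex:K}
Let $K$ be any abelian number field. Choose a root of unity $\zeta\ne1$ with $K\subset\Q(\zeta)$, and an odd prime $\ell$ not dividing its order. Let $g_1$ be the minimal polynomial of $\zeta\zeta_\ell$ over $K$. Let $f_1$ be the minimal polynomial of $\zeta$ over $K$, multiplied by the power of $T-1$ that makes the degrees equal. These parameters have field of definition $K$. The number $\zeta$ is a simple root of $f_1$ and is not a root of any other $f_j$ or of any $g_j$. Since $v(g_1(\zeta))=1$, the parameters are obstructed.
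\end{exa}

\subsection{Two smooth families}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
(1) Here $H$ is trivial. Choose a projective refinement of $\Sigma$ that is unimodular for the cocharacter lattice of the torus $(\Gm^E/\Gm)/G$, and repeat the construction of Section \ref{ss:I} with this fan. Then $X$ is a hypersurface in a smooth toric scheme. It is smooth away from $t=1$, by the proof of Lemma \ref{lem:regular}.

Formula \eqref{eq:X} holds with $n_{1,\sigma}=(q-1)^{1+\dim\sigma}$. Every $j\ne0$ is a unit, and the units contribute as before. If $j=0$ and $m\ne0$, the term of \eqref{eq:count} vanishes unless $S\subset L$. In that case it equals
\[
(-1)^{|L\setminus S|}q^{n-1}(q-1)^{|S|}\chi_m(t).
\]
Since $\sum_{m\ne0}\chi_m(t)=-1$ for $t\ne1$, the contribution of $j=0$ is a fixed rational function of $q$. As before, it is a point count, hence a polynomial.

(2) Take an elliptic curve over a number field over which its $N$-torsion is rational. Its Weil restriction to $\Q$ contains $\mu_N$. So a power $\mathcal B$ of this abelian variety contains $G$, and the inclusion extends over some $\Z[1/M]$. The diagonal action of $G$ on $\widetilde X\times\mathcal B$ is free. Hence $V=(\widetilde X\times\mathcal B)/G$ is smooth and projective away from $t=1$.

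By Lang's theorem, Frobenius composed with any translation has $\#\mathcal B(\F_q)$ fixed points on $\mathcal B$. So $\#V_t(\F_q)=\#\mathcal B(\F_q)\cdot\#(\widetilde X_t/G)(\F_q)$. The last factor is the inner sum of \eqref{eq:X} for $h=1$, which was evaluated in the proof of Theorem \ref{th:I}.
\end{proof}

\section{Application: parameters defined over $\Q$}\label{sec:density}

When $K=\Q$, write $f_1/g_1=\prod_d\Phi_d^{e_d}$, where $\Phi_d$ is the $d$-th cyclotomic polynomial, and put $e_d^\pm=\max(\pm e_d,0)$. Parameters of rank $n$ correspond to integer sequences $(e_d)_{d\geq1}$ with
\[
\sum_de_d^+\varphi(d)=\sum_de_d^-\varphi(d)=n.
\]
Let $r\ge4$ be prime to $3$, and take $\ell=3$ and $\zeta=\zeta_r$ in Definition \ref{def:obs}. For $d\neq r$, the valuation of $\Phi_d(\zeta)$ is $1$ if $d/r$ is a power of $3$, and $0$ otherwise. So the parameters are obstructed if
\begin{equation}\label{eq:event}
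e_r^+\quad\text{and}\quad\sum_{i\ge1}e^-_{3^ir}\quad\text{are both odd.}
\end{equation}
We show that this almost always happens for some $r$. We compare the $e_d$ with independent random variables, as Fristedt \cite{Fri} did for partitions.

\begin{proof}[Proof of Theorem \ref{th:density}]
Let $\Omega$ be the set of finitely supported integer sequences $(e_d)_{d\ge3}$, and put $S^\pm=\sum_{d\ge3}e_d^\pm\varphi(d)$. Let $\Omega_n\subset\Omega$ be defined by $S^+,S^-\le n$. Since $\varphi(1)=\varphi(2)=1$, each element of $\Omega_n$ extends to parameters of rank $n$, in at least one and at most $(2n+1)^2$ ways. All parameters of rank $n$ arise in this way.

For $0<u\le1$, give an element of $\Omega$ the probability $Z^{-1}e^{-u(S^++S^-)}$, where $Z$ is the normalising constant. Put $y_d=e^{-u\varphi(d)}$. The $e_d$ are then independent, and $e_d=i$ has probability $\frac{1-y_d}{1+y_d}y_d^{|i|}$. By \cite{Bat}, the number of $d$ with $\varphi(d)\le x$ is asymptotic to a positive constant times $x$. So the common mean $\mu$ and variance $\sigma^2$ of $S^+$ and $S^-$ satisfy
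\[
\mu=\sum_{d\geq3}\frac{\varphi(d)\,y_d}{1-y_d^2}\asymp u^{-2},\qquad\sigma^2\le\sum_{d\geq3}\frac{\varphi(d)^2y_d}{(1-y_d)^2}\ll u^{-3}.
\]
For large $n$, choose $u$ with $\mu+2\sigma=n$. Then $u\asymp n^{-1/2}$ and $u\sigma\ll n^{1/4}$. By Chebyshev's inequality, both $S^+$ and $S^-$ lie in $[n-4\sigma,n]$ with probability at least $1/2$. Hence
\[
|\Omega_n|\ge\tfrac12Ze^{2u(n-4\sigma)}.
\]

Let $\mathcal E$ be the event that \eqref{eq:event} fails for all $r$ prime to $3$ with $4\le r\le1/u$. Each of $e_d^+$ and $e_d^-$ is odd with probability $y_d/(1+y_d)^2$. For $d\in\{r,3r\}$ we have $y_d\geq e^{-2}$, so this probability lies between $1/10$ and $1/4$. Conditioning on the $e_{3^ir}$ with $i\ge2$, we see that \eqref{eq:event} has probability at least $1/100$. These events are independent for different $r$. So $\Pr(\mathcal E)\le e^{-c_1\sqrt n}$ for some $c_1>0$ and all large $n$.

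Every element of $\Omega_n$ has probability at least $Z^{-1}e^{-2un}$, so $|\mathcal E\cap\Omega_n|\le Ze^{2un}\Pr(\mathcal E)$. The proportion of unobstructed parameters of rank $n$ is therefore at most
\[
2(2n+1)^2e^{8u\sigma}e^{-c_1\sqrt n}.
\]
For large $n$, this is less than $e^{-c_1\sqrt n/2}$. Theorem \ref{th:obs} completes the proof.
\end{proof}

\end{document}
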